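# Distribution-Free Stochastic Optimization in Semi-Discrete Optimal Transport: One-Pass Guarantees and Dependence on the Number of Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the optimal transport (OT) map from a source $\mu$, known through $n$ samples, to a target with $M$ atoms. Genans et al. proved that averaged projected stochastic gradient descent attains the rate $n^{-1/2}$ for MTW costs, under a Poincaré–Wirtinger inequality, Hölder regularity, and support or tail conditions. We obtain this rate without any of these hypotheses. For every source and cost for which ties have probability zero, a one-pass stochastic gradient method with $O(M)$ memory misassigns an expected mass $O(M^{3/2}/\sqrt n+M^6/n)$, with an absolute constant. The exponent $3/2$ is optimal: no estimator improves on $\min\{1,M^{3/2}/\sqrt{n\log M}\}$, even for the quadratic cost in the plane. For a fixed regular problem, the error is asymptotically at most $(M-1)/\sqrt{2\pi n}$, whatever the conditioning.

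## 1 Introduction

Semi-discrete OT moves a continuous measure $\mu$ onto finitely many atoms. Its dual has one variable per atom and is an expectation under $\mu$. It can therefore be solved by stochastic gradient descent (SGD) without storing samples [1].

Existing rates for the map need a well-behaved source. Pooladian, Divol and Niles-Weed [2] obtained $n^{-1/2}$ for a batch estimator, when the density is bounded above and below on a compact convex set. Genans, Godichon-Baggioni, Vialard and Wintenberger [3] reached this rate with averaged projected SGD (PSGD), and in [4] with a vanishing entropic regularization. The bound in [3] is $O(M^2/(\lambda\sqrt n))$, where $\lambda$ is the spectral gap of the Hessian at the optimum. Its authors suggest that the factor $M^2$ may be improvable. Without convexity of the support or a lower bound on the density, Cazelles, Pauwels and Portales [5] prove the rate $n^{-1/8}$ in $L^1(\mu)$ and ask whether it is optimal. Limit theorems for batch solutions of regular problems appear in [6, 7, 8].

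This leaves two questions.

(i) Can a method with the memory and per-sample cost of SGD attain $n^{-1/2}$ uniformly over all sources and costs?

(ii) How does the best possible error depend on $M$?

**Contributions.** We answer (i) positively with a variance-reduced method, Stochastic Cut Descent (Theorem 4.2 and Corollary 5.1). The algorithm has to change: no method that sees only one stochastic gradient per sample has such a guarantee (Proposition 3.1). We also recover the $O(1/n)$ rate of [3, Theorem 4.5] for the potential without Hölder regularity (Corollary 4.4).

Question (ii) has two answers. For a fixed regular problem, the order is $M/\sqrt n$ (Theorem 5.2). Uniformly over sources, it is $M^{3/2}/\sqrt n$, up to a factor $\sqrt{\log M}$ (Theorem 5.3).

*Table 1. Bounds on $\mathbb E\|\hat T-T^*\|_{L^p(\mu)}^p$ for a target of bounded diameter.*

| Result | Hypotheses | Bound | One pass |
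|---|---|---|---|
| [2], $p=2$ | quadratic cost, convex support, two-sided density bounds | $O_{\mu,\nu}(n^{-1/2})$ | no |
| [5], $p=1$ | quadratic cost, compact support, bounded density | $O_{\mu,\nu}(n^{-1/8})$ | no |
| [3] | MTW cost, Poincaré–Wirtinger, Hölder density, support or tail conditions | $O_{\mu,\nu}(M^2/(\lambda\sqrt n))$ | yes |
| Corollary 5.1 | no ties | $O(M^{3/2}/\sqrt n+M^6/n)$ | yes |
| Theorem 5.2 | no ties, nondegenerate Hessian at the optimum | $O(M/\sqrt n)$ as $n\to\infty$ | yes |
| Theorem 5.3 | minimax lower bound | $\Omega(\min\{1,M^{3/2}/\sqrt{n\log M}\})$ | any method |

## 2 Background

We write $\lesssim$ for inequality up to an absolute constant, and $C$ for such a constant. The norm $\|\cdot\|$ is Euclidean, $\|Y\|_{L^2}=(\mathbb E\|Y\|^2)^{1/2}$, and $v(S)=\sum_{i\in S}v_i$. The vectors $e_i$ form the canonical basis of $\mathbb R^M$.

### 2.1 The semi-dual problem

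Let $\nu=\sum_{i=1}^Mw_i\delta_{y_i}$, with $M\ge2$ distinct atoms and positive weights. Let $c_i(x)=c(x,y_i)$ be real-valued and measurable.

**Assumption 1 (No ties).** For $X\sim\mu$ and all $i\ne j$, the law of $c_i(X)-c_j(X)$ has no atom.

This holds when $\mu$ has a density and $c$ is $C^1$ and twisted, which covers both settings of [3]. It also holds for $c(x,y)=\|x-y\|$ when $\mu$ has a density and $d\ge2$. No moment or connectedness condition is involved.

For a potential $g\in\mathbb R^M$, let $I_g(x)$ be the first index minimizing $c_i(x)-g_i$. Set $T_g(x)=y_{I_g(x)}$, and let $G(g)=\mathbb E[e_{I_g(X)}]$ be the vector of masses of the Laguerre cells. The semi-dual is $H(g)=\mathbb E[h(g,X)]$, where
$$h(g,x)=\max_i\{g_i-c_i(x)\}+\min_ic_i(x)-\langle w,g\rangle .$$
The middle term makes $h$ bounded in $x$. Under Assumption 1, $H$ is convex and differentiable, with
$$\nabla h(g,x)=e_{I_g(x)}-w\quad\text{a.e.},\qquad \nabla H(g)=G(g)-w .$$

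As $t\to\infty$, $H(tg)/t\to\max_ig_i-\langle w,g\rangle$, which is positive unless $g$ is constant. Hence $H$ has a minimizer $g^*\perp\mathbf 1$. The map $T^*=T_{g^*}$ sends $\mu$ to $\nu$. By complementary slackness, it is the unique optimal plan whenever the costs are integrable.

### 2.2 From cell masses to maps

We measure the error of a map by its misassigned mass,
$$\mathcal L(T)=\mu\{T\ne T^*\}.$$
If the atoms have diameter $D$, then $\|T_g-T^*\|_{L^p(\mu)}^p\le D^p\mathcal L(T_g)$.

The next lemma is essentially due to Bansil and Kitagawa [9]. We include a short proof that needs no regularity.

**Lemma 2.1.** *Let $\mu$ be any probability measure under which the minimizers defining $I_g$ and $I_{g'}$ are almost surely unique. Then*
$$\mu\{I_g\ne I_{g'}\}\le\tfrac{M-1}2\|G(g)-G(g')\|_1 .$$
*In particular, under Assumption 1, $\mathcal L(T_g)\le\frac12M^{3/2}\|\nabla H(g)\|$.*

*Proof.* Put $v=g'-g$. If $I_g(x)=j\ne i=I_{g'}(x)$, adding the two strict optimality inequalities gives $v_i>v_j$. Relabel so that $v$ is nonincreasing. Then $I_{g'}\le I_g$ almost surely, and
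$$\mu\{I_g\ne I_{g'}\}\le\int(I_g-I_{g'})\,d\mu=\sum_{k=1}^{M-1}\big(\mu\{I_{g'}\le k\}-\mu\{I_g\le k\}\big).$$
Each term is at most $\frac12\|G(g)-G(g')\|_1$. ∎

It is therefore enough to make the gradient small. For smooth convex objectives with a localized minimizer, recursive regularization does so at the rate $n^{-1/2}$, up to logarithms [10, 11]. Here we have neither a smoothness constant nor a localization.

## 3 Stochastic Cut Descent on the Semi-Dual OT Problem

### 3.1 A limit of gradient-only methods

Call a method *gradient-only* if at each step it chooses $g_t$ from its past observations and then observes only $\nabla h(g_t,X_t)$, for a fresh sample $X_t$. After $n$ steps it outputs a potential $\hat g$. PSGD with a given projection set is gradient-only, for any step sizes and any averaging.

**Proposition 3.1.** *Take $d=1$, the quadratic cost and $\nu=\frac12(\delta_0+\delta_1)$. For every gradient-only method and all large $n$:*

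1. *some smooth density on $[-2,3]$ gives $\mathbb E\mathcal L(T_{\hat g})\ge1/8$;*
2. *some $C$-Lipschitz density on $[-2,3]$ gives $\mathbb E\mathcal L(T_{\hat g})\gtrsim\sqrt{\log n/n}$.*

The proof, in Appendix C, is the noisy binary search argument of Foster et al. [11].

### 3.2 The algorithm

The method keeps a potential $g$ and an estimate $q$ of $\nabla H(g)$. It raises the potential by a common amount on a set $S$ of underfilled cells. The step length is read from the data: it is the shortest step that brings one point of a small batch to the boundary of $S$. This controls the *mass* that moves, whatever the scale of the costs or the size of the density.

> **Algorithm 1.** $\mathrm{Epoch}(g,m,A)$, with $m\ge1$ an integer and $A\ge16$.
>
> 1. Draw $m$ samples and set $q\leftarrow\frac1m\sum_k\nabla h(g,X_k)$.
> 2. Repeat the following round at most $K=\lceil2AM^3\log A\rceil$ times.
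>    - **(a)** Sort the coordinates of $q$. Let $\operatorname{gap}(q)$ be the largest difference between consecutive values, and let $S$ be the set of indices below this gap. Put $\Delta=\min\{1,\operatorname{gap}(q)\}$. If $\Delta\le(AM^3m)^{-1/2}$, go to step 3. Otherwise put $N=\lceil A/\Delta\rceil$.
>    - **(b)** Draw $N$ samples and evaluate on each of them
>    $$\tau(x)=\min_{i\in S}\{c_i(x)-g_i\}-\min_{j\notin S}\{c_j(x)-g_j\}.$$
>    - **(c)** If some value is positive, let $\gamma$ be the smallest positive one, and put $g'=g+\gamma\mathbf 1_S$. Draw $N$ new samples and set
>    $$q\leftarrow q+\frac1N\sum_k\big(\nabla h(g',X_k)-\nabla h(g,X_k)\big),\qquad g\leftarrow g'.$$
>    - **(d)** If no value is positive, keep $g$ and set $q\leftarrow q+d_S/N$, where $d_S=\mathbf 1_S/|S|-\mathbf 1_{S^c}/|S^c|$.
> 3. Return $g$.

Step (d) corrects $q$ when the cells that it reports as overfilled appear to be empty. This step makes our bounds independent of $\min_iw_i$.

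The update of $q$ in (c) is the SARAH recursion [12]. Cutting at a gap in the sorted surpluses, and measuring progress in Euclidean norm, are ideas from market equilibrium algorithms [13, 14].

A round draws at most $2N\le4A^{3/2}M^{3/2}\sqrt m$ samples, and $K\le3A^{3/2}M^3$. An epoch therefore draws at most
$$m+12A^3M^{9/2}\sqrt m\tag{1}$$
samples.

**Stochastic Cut Descent (SCD)** starts from $g^{(0)}=0$ and computes
$$g^{(k)}=\mathrm{Epoch}(g^{(k-1)},4^k,400),\qquad k\ge1 .$$
Each epoch is allotted the number of samples in (1), rounded down, and unused samples are discarded. We let $\hat g_n$ be the last $g^{(k)}$ whose allotment ends by time $n$.

SCD has no problem-dependent parameter. It reads each sample once and stores $O(M)$ numbers. It uses $O(nM)$ operations and cost evaluations in total, sorting included.

## 4 Convergence analysis of SCD

Assumption 1 is in force from now on.

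### 4.1 Progress in one epoch

**Proposition 4.1.** *Let $g^+=\mathrm{Epoch}(g,m,A)$, where $g$ is independent of the samples of the epoch. Put $r=\|\nabla H(g)\|_{L^2}$, and let $\xi=q-\nabla H(g)$ be the error made in step 1. For every probability vector $u$ that is a measurable function of $(g,\xi)$,*
$$\|G(g^+)-u\|_{L^2}\le\|\xi+u-w\|_{L^2}+5\sqrt{\frac{r^2+1/m}{A}} .$$

The proof is in Appendix A. It shows that the noise added to $q$ in a round is only a fraction $O(1/A)$ of the progress made in that round. The case $u=w$ bounds the gradient. Other choices of $u$ identify its limit law.

### 4.2 Convergence rate of the gradient

**Theorem 4.2 (Distribution-free rate).** *For all $\mu$, $c$ and $\nu$ satisfying Assumption 1, and all $n\ge1$,*
$$\|\nabla H(\hat g_n)\|_{L^2}\lesssim\frac1{\sqrt n}+\frac{M^{9/2}}n .$$

When $n$ is known in advance, the leading constant can be reduced to one. Put $A=(n/M^9)^{1/8}$ and $n_1=\lfloor n/\sqrt A\rfloor$, and define
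$$\tilde g_n=\mathrm{Epoch}(\hat g_{n_1},\,n-2n_1,\,A).$$

**Theorem 4.3 (Leading constant).** *There is an absolute constant $C_0$ such that, for $n\ge C_0M^9$, the estimator $\tilde g_n$ uses at most $n$ samples and*
$$\|\nabla H(\tilde g_n)\|_{L^2}\le\frac{1+C(M^9/n)^{1/32}}{\sqrt n}.$$
*For each fixed problem, $\sqrt n\,\nabla H(\tilde g_n)$ converges in law to $\mathcal N(0,\Sigma)$, where $\Sigma=\operatorname{diag}(w)-ww^\top$, and its squared norm is uniformly integrable.*

### 4.3 Estimation of the potential

The potential need not be identifiable under Assumption 1 alone, so we add a condition at the optimum.

**Assumption 2 (Regular optimum).** $\nabla H$ is differentiable at $g^*$, and $\Lambda=\nabla^2H(g^*)$ has rank $M-1$.

Either set of hypotheses in [3] implies this [3, Proposition 4.1]. Let $\lambda$ be the smallest nonzero eigenvalue of $\Lambda$, and let $\Lambda^+$ be its pseudoinverse.

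**Corollary 4.4.** *Under Assumption 2, for any compact convex set $\mathcal C\subset\mathbf 1^\perp$ containing $g^*$,*
$$\limsup_{n\to\infty}\,n\,\mathbb E\|\mathrm{Proj}_{\mathcal C}(\tilde g_n)-g^*\|^2\le\operatorname{tr}(\Lambda^+\Sigma\Lambda^+)\le\lambda^{-2}.$$

Without Hölder regularity, [3, Theorem 4.5] gives only $O(n^{-b})$ for $b<1$.

## 5 OT map estimation and minimax rates

### 5.1 Rates for SCD

Lemma 2.1 and Theorem 4.2 give the main guarantee.

**Corollary 5.1.** *For all $\mu$, $c$ and $\nu$ satisfying Assumption 1, and all $n,p\ge1$,*
$$D^{-p}\,\mathbb E\|T_{\hat g_n}-T^*\|^p_{L^p(\mu)}\le\mathbb E\mathcal L(T_{\hat g_n})\lesssim\frac{M^{3/2}}{\sqrt n}+\frac{M^6}{n}.$$

At a regular optimum, the dependence on $M$ becomes linear and $\lambda$ plays no role.

**Theorem 5.2.** *Under Assumption 2,*
$$\limsup_{n\to\infty}\sqrt n\,\mathbb E\mathcal L(T_{\tilde g_n})\le\frac{M-1}{\sqrt{2\pi}} .$$

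The order $M$ cannot be improved locally. Take the quadratic cost, equal weights on $y_i=i$, and the sources $\mathcal N(0,1)$ and $\mathcal N(n^{-1/2},1)$. The laws of the two samples are at total variation distance less than $1/2$. For large $n$, the two OT maps disagree on $M-1$ intervals of total mass $\gtrsim M/\sqrt n$. By Le Cam's two-point argument, every estimator has risk $\gtrsim M/\sqrt n$ at one of the two sources.

### 5.2 The minimax rate

One might expect $M/\sqrt n$ to hold uniformly over sources as well. It does not.

**Theorem 5.3.**

1. *Under Assumption 1, any measurable minimizer $\bar g_n$ of $g\mapsto\frac1n\sum_kh(g,X_k)$ satisfies $\mathbb E\mathcal L(T_{\bar g_n})\lesssim M^{3/2}/\sqrt n$ for all $n\ge1$.*

2. *There is an absolute constant $M_0$ with the following property. For each $M\ge M_0$ there is a target $\nu$ with $M$ atoms in $\mathbb R^2$ and $D\le6$ such that, for the quadratic cost and all $n\ge1$,*
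$$\inf_{\hat T}\sup_\mu\mathbb E\mathcal L(\hat T)\gtrsim\min\Big\{1,\frac{M^{3/2}}{\sqrt{n\log M}}\Big\}.$$
*The infimum is over all estimators, and the supremum is over smooth compactly supported densities. The same bound, multiplied by $2^{-p}$, holds for $\mathbb E\|\hat T-T^*\|_{L^p(\mu)}^p$, for every $p\ge1$.*

Part 1 is a short combination of Lemma 2.1 with a VC bound, in the spirit of Hsu et al. [15]. It shows that the exponent $1/8$ in [5] can be replaced by $1/2$.

In part 2, the surpluses of about $M/4$ cells are forced through a chain of about $M/2$ other cells. The total surplus is an $\ell^1$ norm, which is hard to estimate [16, 17]. The error in this one number is then paid on every link of the chain.

**Remark 5.4.** Part 2 also holds within the hypotheses of [3], when their constants are unrestricted. Mix each source of the construction with a mass $\varepsilon$ of the uniform law on a large square. By Lemma 2.1, this changes the OT map on mass at most $M\varepsilon$. It changes the law of the sample by at most $n\varepsilon$ in total variation. Now let $\varepsilon\to0$. In particular, Theorem 5.2 cannot hold uniformly over that class.

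## 6 Conclusion and Discussion

The rate $n^{-1/2}$ for semi-discrete OT maps requires only the absence of ties, and it is attainable with the memory and per-sample cost of SGD. The exponent of $M$ is $1$ at a fixed regular problem and $3/2$ in the worst case.

**Future directions.** Two gaps remain. First, the bounds in Theorem 5.3 differ by $\sqrt{\log M}$, and we do not know which is sharp. Second, our guarantee for SCD matches the batch bound only when $n\gtrsim M^9$, whereas the batch bound is informative from $n\gtrsim M^3$. We do not know whether $O(M)$ memory suffices in between. The absolute constants in SCD are large and unoptimized, and we make no claim about its practical speed.

# Appendix

## A Proofs of the convergence rates of SCD

### A.1 One round

Fix a probability vector $u$ and set $z=q-G(g)+u$. Both $q$ and $z$ are orthogonal to $\mathbf 1$ throughout the epoch. A prime denotes the value after a round, and $\mathbb E_t$ denotes expectation given the state before it.

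**Lemma A.1.** *At all times, $\|q\|^2\le M^3\Delta^2/2$. In every round that does not stop at (a),*
$$\mathbb E_t\|q'\|^2\le\|q\|^2-\frac\Delta{2N},\qquad\mathbb E_t\|z'\|^2\le\|z\|^2+\frac{12}A\cdot\frac\Delta{2N}.$$

*Proof.* **Form of the update.** Raising $g$ by $\gamma$ on $S$ changes neither the best index within $S$ nor the best index within $S^c$. Up to a null set, it moves exactly the points with $0<\tau(x)<\gamma$, and it moves them from $S^c$ to $S$.

In both (c) and (d), therefore, $q'-q=s(\alpha-\alpha')$, where $\alpha$ and $\alpha'$ are probability vectors supported on $S$ and $S^c$. In (c), $s$ is the fraction of the new samples that move. In (d), $s=1/N$. Thus $0\le s\le1$ and
$$\|q'\|^2\le\|q\|^2-2s\operatorname{gap}(q)+2s^2.\tag{2}$$

**Size of $q$.** The coordinates of $q$ have mean zero and range at most $M\operatorname{gap}(q)$. Hence $\|q\|^2\le M^3\operatorname{gap}(q)^2/4$.

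If $\operatorname{gap}(q)\ge1$, then (2) gives $\|q'\|\le\|q\|$. Otherwise it gives $\|q'\|^2\le M^3/4+2\le M^3/2$. Initially $\|q\|^2\le2$, so $\|q\|^2\le M^3/2$ at all times. Together, the two bounds prove the first claim.

**Law of the displaced mass.** Let $\pi=\mu\{\tau>0\}=G(g)(S^c)$. In case (c), let $U=\mu\{0<\tau<\gamma\}$.

By Assumption 1, $\tau(X)$ has no atom. The probability integral transform therefore couples the batch in (b) with the minimum $V$ of $N$ independent uniform variables on $[0,1]$. In this coupling, case (c) occurs when $V\le\pi$, and then $U=V$.

In case (c), given that batch, $Ns$ is binomial with parameters $N$ and $U$. Consequently,
$$\mathbb E_ts\ge\mathbb E\min\{V,1/N\}=\int_0^{1/N}(1-v)^Ndv\ge\frac1{2N},$$
$$\mathbb E_ts^2\le\mathbb E[V^2+V/N]+\frac1{N^2}\le\frac4{N^2}.$$
By (2), $\mathbb E_t\|q'\|^2\le\|q\|^2-\Delta/N+8/N^2$. Since $1/N\le\Delta/A\le\Delta/16$, the bound on $q'$ follows.

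**Tracking error.** In case (c), given the batch in (b), the increment $z'-z$ is centered and has second moment at most $2U/N$. This case adds at most $2\,\mathbb E[V]/N\le2/N^2$ to $\mathbb E_t\|z'\|^2$.

Case (d) has probability $(1-\pi)^N$, and then $z'=z+d_S/N$. The set $S^c$ carries the largest coordinates of $q$, so $q(S^c)\ge0$. Hence
$$z(S^c)=q(S^c)-\pi+u(S^c)\ge-\pi .$$
Since $z\perp\mathbf 1$ and $\|d_S\|^2\le2$, we get $\langle z,d_S\rangle=-\|d_S\|^2z(S^c)\le2\pi$. This case adds at most
$$(1-\pi)^N\Big(\frac{4\pi}N+\frac2{N^2}\Big)\le\frac4{N^2},$$
where we used $\pi(1-\pi)^N\le1/(eN)$.

The total increase is at most $6/N^2\le6\Delta/(AN)$. ∎

### A.2 Proof of Proposition 4.1

Let $q_0,z_0$ be the values after step 1, and $q_+,z_+$ the final values. Put $R^2=r^2+1/m$. Given $g$, the vector $\xi$ is centered and has second moment at most $1/m$. Hence $\mathbb E\|q_0\|^2\le R^2$. Also, $z_0=\xi+u-w$.

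Freeze the state once the loop stops. By Lemma A.1, $\|z\|^2+\frac{12}A\|q\|^2$ is a supermartingale. Therefore
$$\|z_+\|_{L^2}\le\|\xi+u-w\|_{L^2}+R\sqrt{12/A}.$$

Since $\Delta\le1$, we have $N\le2A/\Delta$. Thus
$$\frac\Delta{2N}\ge\frac{\Delta^2}{4A}\ge\frac{\|q\|^2}{2AM^3}.$$
The expectation of $\|q\|^2\,\mathbf 1\{\text{the loop has not stopped}\}$ therefore shrinks by a factor $1-1/(2AM^3)$ in each round. After $K$ rounds it is at most $R^2/A$.

If the loop stops at (a), then $\|q\|^2\le1/(2Am)$ by Lemma A.1. So $\mathbb E\|q_+\|^2\le3R^2/(2A)$.

Finally, $G(g^+)-u=q_+-z_+$ and $\sqrt{12}+\sqrt{3/2}\le5$. ∎

### A.3 Proof of Theorem 4.2

Let $r_k=\|\nabla H(g^{(k)})\|_{L^2}$. Proposition 4.1, with $u=w$ and $A=400$, gives
$$r_k\le2^{-k}+\tfrac14(r_{k-1}+2^{-k}).$$
Since $r_0\le\sqrt2$, induction yields $r_k\le\frac52\,2^{-k}$.

Let $k$ be the deterministic index with $\hat g_n=g^{(k)}$. The allotment of epoch $k+1$ ends after time $n$, so (1) gives $n\lesssim4^k+M^{9/2}2^k$. Hence $2^{-k}\lesssim n^{-1/2}+M^{9/2}/n$. ∎

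### A.4 Proof of Theorem 4.3

Put $m=n-2n_1$, and take $C_0$ large. Since $M^{9/2}=\sqrt n/A^4$, the second term of (1) is at most $12n/A\le n_1$. So at most $n$ samples are used.

Since $n_1\ge M^9$, Theorem 4.2 gives $r^2\lesssim\sqrt A/n$ at the start of the last epoch. The last term in Proposition 4.1 is then $\lesssim A^{-1/4}n^{-1/2}$. Moreover,
$$\|\xi\|_{L^2}\le m^{-1/2}\le(1+CA^{-1/2})\,n^{-1/2}.$$
Taking $u=w$ proves the first claim.

Now fix the problem, and let $w_{\min}=\min_iw_i$. Take
$$u=w-\xi\,\mathbf 1\{\|\xi\|\le w_{\min}\},$$
which is a probability vector. Conditionally on $\hat g_{n_1}$, the vector $\xi$ is a mean of $m$ bounded, centered, independent vectors. Hence $\mathbb E\|\xi\|^4\lesssim m^{-2}$, and
$$\mathbb E\|\xi+u-w\|^2\le\mathbb E\|\xi\|^4/w_{\min}^2=O(n^{-2}).$$
We have $\nabla H(\tilde g_n)+\xi=(G(\tilde g_n)-u)+(\xi+u-w)$. Proposition 4.1 therefore shows that $\sqrt n\,(\nabla H(\tilde g_n)+\xi)\to0$ in $L^2$.

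The conditional covariance of each summand of $\xi$ tends to $\Sigma$ in probability, because $G(\hat g_{n_1})\to w$. Also $m/n\to1$. The Lindeberg central limit theorem, applied conditionally, gives $\sqrt n\,\xi\Rightarrow\mathcal N(0,\Sigma)$. The fourth-moment bound gives uniform integrability. ∎

## B Proofs at a regular optimum

### B.1 Proof of Corollary 4.4

By Assumption 2, there is $r_*>0$ such that $\langle\nabla H(g^*+v),v\rangle\ge\lambda\|v\|^2/2$ whenever $v\perp\mathbf 1$ and $\|v\|\le r_*$. Monotonicity of the gradient along rays then gives
$$\|\nabla H(g^*+v)\|\ge\tfrac\lambda2\min\{\|v\|,r_*\}\qquad\text{for all }v\perp\mathbf 1.\tag{3}$$

Let $v_n$ be the projection of $\tilde g_n-g^*$ on $\mathbf 1^\perp$. By (3) and Theorem 4.3, $v_n=O_P(n^{-1/2})$. Differentiability at $g^*$ then yields
$$\sqrt n\,v_n\Rightarrow W\sim\mathcal N(0,\Lambda^+\Sigma\Lambda^+).\tag{4}$$

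The error after projection on $\mathcal C$ is at most $\min\{\|v_n\|,\operatorname{diam}\mathcal C\}$. By (3), this is at most a fixed multiple of $\|\nabla H(\tilde g_n)\|$. Uniform integrability and (4) give the first inequality. The second follows from $\operatorname{tr}\Sigma\le1$. ∎

### B.2 Proof of Theorem 5.2

The matrix $\Lambda$ is symmetric and satisfies $\Lambda\mathbf 1=0$. For $i\ne j$, we have $a_{ij}:=-\Lambda_{ij}\ge0$, because raising $g_i$ shrinks cell $j$. So $\Lambda$ is the Laplacian of a weighted graph, which is connected by the rank condition.

Suppose a point has label $j$ under $g^*$ and label $i\ne j$ under $g^*+v$. Up to a null set, $t=v_i-v_j$ is then positive, and the point also leaves cell $j$ under $g^*+te_i$. Such points have mass at most
$$G_j(g^*)-G_j(g^*+te_i)=a_{ij}t+o(t).$$
Summing over pairs gives
$$\mathcal L(T_{g^*+v})\le\sum_{i<j}a_{ij}|v_i-v_j|+o(\|v\|).$$
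By Lemma 2.1 and Theorem 4.3, $\sqrt n\,\mathcal L(T_{\tilde g_n})$ is bounded in $L^2$. With (4), this gives
$$\limsup_n\sqrt n\,\mathbb E\mathcal L(T_{\tilde g_n})\le\sum_{i<j}a_{ij}\,\mathbb E|W_i-W_j|.$$

Let $\phi=\Lambda^+(e_i-e_j)$, and let $R_{ij}=\phi_i-\phi_j$ be the effective resistance between $i$ and $j$. The vector $\phi$ is harmonic outside $\{i,j\}$. By the maximum principle, all its coordinates lie in $[\phi_j,\phi_i]$.

The variance of $W_i-W_j$ is $\phi^\top\Sigma\phi$, which is the variance of $\phi_k$ for $k\sim w$. It is thus at most $R_{ij}^2/4$, so $\mathbb E|W_i-W_j|\le R_{ij}/\sqrt{2\pi}$. We conclude with R. M. Foster's identity
$$\sum_{i<j}a_{ij}R_{ij}=\operatorname{tr}(\Lambda^+\Lambda)=M-1.\qquad∎$$

## C Proof of Proposition 3.1

A potential corresponds to a threshold $t$, and a gradient query reveals only $\mathbf 1\{X\le t\}$.

Fix a smooth density $\rho$ with half of its mass in $[-2,-1]$ and half in $[2,3]$. For an integer $J$ with $16\le J\le e^{4n}$ and for $1\le j\le J$, let $\rho_j$ be a fixed smooth probability bump rescaled to the interval $B_j=((j-1)/J,j/J)$. Put
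$$\varepsilon^2=\frac{\log J}{4n},\qquad\mu_j=(1-\varepsilon)\rho+\varepsilon\rho_j .$$

Let $F$ and $F_j$ be the distribution functions of $\rho$ and $\mu_j$. Checking the ranges $t<-1$, $-1\le t\le2$ and $t>2$ gives $(F_j-F)^2\le\varepsilon^2F(1-F)$. So each answer under $\mu_j$ has $\chi^2$ divergence, and hence Kullback–Leibler divergence, at most $\varepsilon^2$ from the answer under $\rho$.

By the chain rule, the transcript has mutual information at most $n\varepsilon^2$ with a uniformly chosen $j$. By Fano's inequality, the output threshold misses $B_j$ with probability at least $1-\frac14-\frac{\log2}{\log J}\ge\frac12$. In that case it misassigns mass at least $\varepsilon/2$. The risk is thus at least $\varepsilon/4$ for some $j$.

For part 1, take $J=\lfloor e^{4n}\rfloor$. For part 2, take $J=\lceil n^{1/5}\rceil$, so that the Lipschitz constant is $\lesssim1+\varepsilon J^2\lesssim1$. ∎

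## D Proof of Theorem 5.3

### D.1 Upper bound

For a nonempty proper subset $S$ of the indices, put
$$B_{g,S}=\Big\{x:\min_{i\in S}(c_i(x)-g_i)<\min_{j\notin S}(c_j(x)-g_j)\Big\}.$$
Let $\mu_n$ be the empirical measure. Optimality of $\bar g_n$ in the direction $-\mathbf 1_S$ gives $\mu_n(B_{\bar g_n,S})\le w(S)$. Hence
$$\tfrac12\|\nabla H(\bar g_n)\|_1=\max_S\big(G(\bar g_n)-w\big)(S)\le\sup_{g,S}|(\mu-\mu_n)(B_{g,S})|.$$

Fix $6M$ points. The trace of $B_{g,S}$ on them is unchanged if we lower $g$ slightly on $S$ and then perturb it, by a still smaller amount, to remove all ties at these points.

For potentials without ties, apply Lemma 2.1 to the uniform measure on the points. It shows that the labels are determined by the number of points in each cell. The number of traces is therefore at most
$$2^M\binom{7M-1}{M-1}\le(14e)^M<2^{6M}.$$
So the class has VC dimension less than $6M$.

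For a class of VC dimension $v$, the expected uniform deviation of $\mu_n$ from $\mu$ is $\lesssim\sqrt{v/n}$ [18, Section 8.3]. Lemma 2.1 concludes the proof. ∎

### D.2 Lower bound

**Step 1: the atoms.** Let $L=\lfloor(M-3)/4\rfloor$. We use:

- two hubs $y_\pm=(0,\pm1)$;
- $2L$ leaves $\ell_j=(-j/(2L),0)$, for $1\le j\le2L$;
- chain atoms $z_j=(1+(j\bmod2),\,1-j/L)$, for $0\le j\le2L$;
- up to three spare atoms among $(4,0)$ and $(4,\pm1)$, bringing the total to $M$.

Consider the directed edges $\ell_j\to y_+$ and $y_-\to\ell_j$, together with the chain
$$y_+\to z_0\to z_1\to\dots\to z_{2L}\to y_- .$$
The chain has $2L+2$ edges, each of length at least $1$.

Every edge $e$ has a point $x_e$ that is equidistant from its two ends and strictly farther from all other atoms. For a chain edge, take its midpoint. For the edge between $(-t,0)$ and $y_\pm$, take $(-t,\pm(1+t^2)/2)$. This point is at distance $(1+t^2)/2\le1$ from both ends, and at distance more than $1$ from the other hub and from the chain and spare atoms. The other leaves are strictly farther because they lie on the same horizontal line as $(-t,0)$.

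**Step 2: the sources.** Fix a small $\delta>0$. For an edge $e=(i\to j)$, choose a smooth probability density $\rho_e$ supported in $B(x_e,\delta)\cap\{c_j>c_i\}$. Under $\rho_e$, the function $c_j-c_i$ takes values in $(0,6\delta]$. Let $Q_e(s)$ be its $s$-quantile, with $Q_e(0)=0$. Each atom also receives a *private* smooth bump within distance $\delta$ of it.

Put $\kappa=1/(10L+M)$, so that $1/20\le L\kappa\le1$. Given $b\in(0,1]$, $\sigma\in[-L,L]$ and $\theta\in[-1,1]^L$, define $\mu_\theta$ by the following masses:

- $\kappa$ for every edge bump;
- $\kappa(1+b\theta_l)$ and $\kappa(1-b\theta_l)$ for the private bumps of $\ell_l$ and $\ell_{L+l}$, for $1\le l\le L$;
- $\kappa(2L\mp\sigma)$ for the private bump of $y_\pm$;
- $\kappa$ for every other private bump.

These masses sum to one. Let $w$ be the vector of Voronoi cell masses when $\theta=0$ and $\sigma=0$. Thus $\nu$ depends only on $M$.

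**Step 3: the OT map.** Put $s(\theta)=b\|\theta\|_1-\sigma$. We claim that if $s=s(\theta)\in[0,1]$, then on every chain edge the OT map sends the part of the bump below the quantile $Q_e(s)$ to the head of the edge, and the rest to its tail.

To prove this, we construct the potential. Set $g_{y_+}=0$, and set $g_j=g_i+Q_e(s)$ along each chain edge $e=(i\to j)$. Then $g_{y_-}\ge0$.

- If a leaf $\ell$ has private mass $\kappa(1+t)$ with $t\ge0$, set $g_\ell=-Q_{\ell\to y_+}(t)$.
- If it has private mass $\kappa(1-t)$ with $t>0$, set $g_\ell=g_{y_-}+Q_{y_-\to\ell}(t)$.

Spare atoms get potential $0$. Then $\|g\|_\infty\le6M\delta$. For $\delta$ small in terms of $M$, private bumps stay with their atoms, and each edge bump is shared only between its two ends.

A leaf of the first kind gives mass $\kappa t$ to $y_+$. It receives nothing from $y_-$, since $g_\ell\le g_{y_-}$. A leaf of the second kind receives $\kappa t$ from $y_-$. It gives nothing to $y_+$, since $g_\ell\ge g_{y_+}$. So all leaves are balanced.

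These exchanges leave $y_+$ with a surplus $\kappa(b\|\theta\|_1-\sigma)=\kappa s$, and $y_-$ with an equal deficit. Each chain edge carries exactly $\kappa s$, which balances the hubs and the chain. Hence $G(g)=w$, and the claim follows.

**Step 4: two priors.** We use the following consequence of Bernstein's theorem on polynomial approximation of $|t|$ (see [16] and [17, Lemma 1]). There is an absolute $\beta>0$ such that, for every $k\ge1$, there are probability measures $\pi_0,\pi_1$ on $[-1,1]$ with equal moments up to order $k$ and
$$\Gamma:=a_1-a_0\ge\beta/k,\qquad\text{where } a_i=\int|t|\,d\pi_i(t).$$

Choose
$$k=\lceil2\log L\rceil,\qquad b=\min\Big\{\frac1{2L\Gamma},\sqrt{\frac k{40n\kappa}}\Big\},\qquad\sigma=bL\Big(a_0-\frac\Gamma4\Big).$$
For large $M$, we have $b\le1$ and $|\sigma|\le L$. The quantity $\omega=bL\Gamma$ satisfies
$$\min\Big\{1,\frac{M^{3/2}}{\sqrt{n\log M}}\Big\}\lesssim\omega\le\frac12 .\tag{5}$$

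Under hypothesis $i\in\{0,1\}$, draw $\theta\sim\pi_i^{\otimes L}$. By Chebyshev's inequality, the event
$$E_i=\big\{\big|\|\theta\|_1-La_i\big|\le L\Gamma/4\big\}$$
fails with probability at most $4/(L\Gamma^2)$, which tends to $0$ as $M\to\infty$. On $E_0$ we have $s(\theta)\in[0,\omega/2]$. On $E_1$ we have $s(\theta)\in[\omega,3\omega/2]$.

**Step 5: the hypotheses are close.** Reveal from which bump each sample was drawn, which can only increase the total variation distance. Let $N_l$ count the samples from the private bumps of $\ell_l$ and $\ell_{L+l}$. The joint law of these counts does not depend on $\theta$, and $N_l\sim\mathrm{Bin}(n,2\kappa)$. Given the counts, $\theta_l$ enters only through $N_l$ independent signs $\epsilon_r$ of mean $b\theta_l$.

Under hypothesis $i$, the density of these signs with respect to uniform signs is
$$\int\prod_{r\le N_l}(1+bt\epsilon_r)\,d\pi_i(t)=\sum_{J\subset\{1,\dots,N_l\}}b^{|J|}\Big(\int t^{|J|}d\pi_i\Big)\prod_{r\in J}\epsilon_r .$$
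The products are orthonormal, and the moments agree up to order $k$. By Cauchy–Schwarz, the squared total variation distance for pair $l$ is at most $\sum_{j>k}\binom{N_l}jb^{2j}$.

Now $\mathbb E\binom{N_l}j\le(2n\kappa)^j/j!$ and $2n\kappa b^2\le k/20$. The expectation of this sum is therefore at most
$$\sum_{j>k}\frac{(k/20)^j}{j!}\le\sum_{j>k}(e/20)^j\le7^{-k}.$$
Given the counts, the pairs are independent under each hypothesis. Summing over $l$ and using Jensen's inequality, the laws of the data are at total variation distance at most $L\,7^{-k/2}$. This tends to $0$ as $M\to\infty$, uniformly in $n$.

**Step 6: reduction to testing.** Let $\mathcal W$ be the union, over chain edges, of the parts of the bumps between the quantiles $Q_e(\omega/2)$ and $Q_e(\omega)$. The restriction of $\mu_\theta$ to $\mathcal W$ does not depend on $\theta$. Its mass is
$$\mu(\mathcal W)=(2L+2)\kappa\,\omega/2\ge\omega/20 .$$

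By Step 3, on $E_i$ the OT map coincides on $\mathcal W$ with a fixed map $T^i$. Here $T^0$ selects the tails and $T^1$ selects the heads, so $\|T^0-T^1\|\ge1$ on $\mathcal W$.

For an estimator $\hat T$, put $\mathcal E_i=\int_{\mathcal W}\|\hat T-T^i\|^pd\mu$. Then $\mathcal E_0+\mathcal E_1\ge2^{1-p}\mu(\mathcal W)$. Consider the test that selects the index with the smaller $\mathcal E_i$.

By Steps 4 and 5, for $M\ge M_0$ there is an $i$ such that, under hypothesis $i$, with probability at least $1/4$ the test errs and $E_i$ holds. On that event,
$$\|\hat T-T^*\|^p_{L^p(\mu_\theta)}\ge\mathcal E_i\ge2^{-p}\mu(\mathcal W).$$
Together with (5), this proves the $L^p$ bound. Replacing $\|\hat T-T^i\|^p$ by $\mathbf 1\{\hat T\ne T^i\}$ proves the bound for $\mathcal L$. ∎
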